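\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}^\alpha}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf A short proof of maximal H\"older regularity for the
time-fractional Cauchy--Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Guidetti's two maximal regularity theorems for the
Cauchy--Dirichlet problem with a Caputo time derivative of order
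$\alpha\in(0,2)$. The only results on differential equations that we quote
are classical elliptic ones. The solution is given by one absolutely
convergent contour integral, and its optimal regularity is obtained by
cutting the contour at a variable radius. We also identify the correct space
of initial velocities in a borderline case.
\end{abstract}

\section{Introduction}\label{se1}

This paper is concerned with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\D u(t,x)=A(x,D_x)u(t,x)+f(t,x), & (t,x)\in[0,T]\times\Omega,\\[4pt]
u(t,x')=g(t,x'), & (t,x')\in[0,T]\times\partial\Omega,\\[4pt]
D_t^ku(0,x)=u_k(x), & x\in\Ob,\quad k\in\{0,1\},\ k<\alpha.
\end{array}\right.
\end{equation}
Here $\D$ is the Caputo derivative of order $\alpha\in(0,2)$, and $A(x,D_x)$
is a second order elliptic operator with complex H\"older coefficients.

Guidetti \cite{Gu} characterized the data for which \eqref{P} has a solution
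in each of two natural H\"older classes (Theorems \ref{th1} and \ref{th2}
below). For $\alpha=1$, see \cite{Gu98} for the first theorem; the second is
then the classical parabolic Schauder theorem \cite{LSU,Lu}.

The proof in \cite{Gu} is the only one we know in this generality. It uses
fractional powers and sums of operators, resolvent estimates in $L^p(\Omega)$,
$C(\Ob)$ and $C^\theta(\Ob)$, the interpolation spaces of the Dirichlet
realization of $A(x,D_x)$, and two abstract maximal regularity theorems of
Cl\'ement, Gripenberg and Londen \cite{CGL1,CGL2}. These yield a solution,
whose optimal regularity then requires further kernel estimates. The initial
velocity is treated by a separate construction.

Our proof starts from elliptic Schauder theory. Of the tools just listed it
keeps only a resolvent estimate for H\"older data, which we prove
(Proposition \ref{res}). The simplification comes from three observations.
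\begin{itemize}
\item The solution can be written as one integral, \eqref{sol}, which
contains both $f$ and $u_1$ and converges absolutely in $C^2(\Ob)$. No
abstract existence theorem is needed.
\item The estimate that makes this integral converge also gives the optimal
regularity, once the contour is cut at a variable radius.
\item Theorem \ref{th2} follows at once from Theorem \ref{th1} and from the
embedding that proves the necessity of its conditions.
\end{itemize}

Several ingredients are borrowed. We add a variable as in Agmon \cite{Ag};
for the Dirichlet resolvent in H\"older spaces see also \cite{BCP}. The idea
of a resolvent estimate with a boundary term is Guidetti's \cite{Gu98,Gu}.
The statement of Lemma \ref{emb}, its use for necessity, and the lifting of
$g$ come from \cite{Gu}. Formula \eqref{sol} is a variant of the integral of
Da Prato and Grisvard \cite{DPG}. Splitting an integral to bound a
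$K$-functional is a known way to Schauder estimates \cite{Lu96}; Camilli and
Goffi \cite{CG} use the $K$-method for the time-fractional heat equation on
the torus. Our uniqueness proof adapts a classical Laplace transform argument
of Lyubich (see \cite[Section 4.1]{Pa}).

Among related works, \cite{Kr,KPV} prove classical solvability of boundary
value problems for time-fractional diffusion equations. For $\alpha<1$,
\cite{CR} obtains spatial Schauder estimates in $\R^n$ with coefficients that
are only measurable in time.

We now fix the notation. We write $C^s$ for the H\"older space $C^s(\Ob)$ of
complex valued functions, with $C^0=C(\Ob)$. The norms of $C^s$ and of
$C^s(\partial\Omega)$ are both denoted by $\|\cdot\|_s$. The trace on
$\partial\Omega$ is $\gamma$, and $C^s_0=\{h\in C^s:\gamma h=0\}$. Bounded
functions with values in a Banach space $X$ form the space $B([0,T];X)$, and
\[
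C^{a,s}([0,T]\times\Ob)=C^a([0,T];C^0)\cap B([0,T];C^s),
\]
with the same definition on $\partial\Omega$. For $h\in C^0$ and $0<s<2$ let
\[
K(\eps,h)=\inf_{b\in C^2}\big(\|h-b\|_0+\eps^2\|b\|_2\big),\qquad
\|h\|_{\Lambda^s}=\sup_{0<\eps\le1}\eps^{-s}K(\eps,h).
\]
This is the norm of the real interpolation space
$\Lambda^s=(C^0,C^2)_{s/2,\infty}$. One has $\Lambda^s=C^s$ for $s\ne1$,
while $\Lambda^1$ is the Zygmund class. The constant $C$ may change from line
to line.

The following assumptions, which are those of \cite{Gu}, hold throughout.
\begin{itemize}
\item[(A1)] $\theta\in(0,2)\setminus\{1\}$, and $\Omega\subset\R^n$ is a
bounded open set with boundary of class $C^{2+\theta}$, lying on one side of
it.
\item[(A2)] $\alpha\in(0,2)$, and
$A=A(x,D_x)=\sum_{|\rho|\le2}a_\rho(x)D_x^\rho$ has coefficients in
$C^\theta$. For $x\in\Ob$ and $\xi\in\R^n\setminus\{0\}$, the symbol
$a(x,\xi)=\sum_{|\rho|=2}a_\rho(x)\xi^\rho$ is nonzero and
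$|\Arg a(x,\xi)|<(1-\frac\alpha2)\pi$.
\item[(A3)] $\D$ is understood as in Definition \ref{cap}, with $X=C(\Ob)$
or, for boundary data, $X=C(\partial\Omega)$.
\item[(A4)] $\alpha\theta<2$.
\end{itemize}
Set
\[
\beta=\frac{\alpha\theta}2,\qquad \sigma=\theta+2\Big(1-\frac1\alpha\Big).
\]
Then $0<\beta<\min\{1,\alpha\}$, and $\theta<\sigma<2$ if $\alpha>1$.
\emph{If $\alpha\le1$, all terms and conditions involving $u_1$, $\sigma$ or
an initial velocity are to be omitted.}

The first class of solutions is defined by
\begin{itemize}
\item[(B1)] $\D u$ exists and lies in $C([0,T];C^0)\cap B([0,T];C^\theta)$;
\item[(B2)] $u\in C([0,T];C^2)\cap B([0,T];C^{2+\theta})$.
\end{itemize}

\begin{theorem}\label{th1}
Assume {\rm(A1)--(A4)}. Problem \eqref{P} has a solution satisfying
{\rm(B1)--(B2)} if and only if
\begin{itemize}
\item[\rm(I)] $f\in C([0,T];C^0)\cap B([0,T];C^\theta)$;
\item[\rm(II)] $u_0\in C^{2+\theta}$ and $u_1\in\Lambda^\sigma$;
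\item[\rm(III)] $g\in C([0,T];C^2(\partial\Omega))\cap
B([0,T];C^{2+\theta}(\partial\Omega))$, and $\D g$ exists and lies in
$C([0,T];C(\partial\Omega))\cap B([0,T];C^\theta(\partial\Omega))$;
\item[\rm(IV)] $\gamma u_0=g(0)$ and $\gamma u_1=D_tg(0)$;
\item[\rm(V)] $\gamma f-\D g\in C^\beta([0,T];C(\partial\Omega))$;
\item[\rm(VI)] $\gamma[Au_0+f(0)]=\D g(0)$.
\end{itemize}
This solution is unique.
\end{theorem}

The second class is defined by
\begin{itemize}
\item[(D1)] $u$ satisfies (B2);
\item[(D2)] $\D u$ exists, and $\D u$ and $Au$ lie in
$C^{\beta,\theta}([0,T]\times\Ob)$.
\end{itemize}

\begin{theorem}\label{th2}
Assume {\rm(A1)--(A4)}. Problem \eqref{P} has a solution satisfying
{\rm(D1)--(D2)} if and only if conditions {\rm(II), (III), (IV), (VI)} of
Theorem \ref{th1} hold and
\begin{equation}\label{data2}
f\in C^{\beta,\theta}([0,T]\times\Ob),\qquad
\D g\in C^{\beta,\theta}([0,T]\times\partial\Omega).
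\end{equation}
This solution is unique.
\end{theorem}

In the preprint \cite{Gu}, condition (II) has $C^\sigma$ in place of
$\Lambda^\sigma$. The two statements coincide unless $\sigma=1$. In that case
$C^1\subset\Lambda^1$, so the sufficiency asserted there is included in ours.
The condition $u_1\in C^1$ is, however, not necessary (Remark \ref{zyg}).

Section \ref{se2} lists the classical facts that we use and proves the
resolvent estimate. Theorems \ref{th1} and \ref{th2} are proved in Sections
\ref{se3} and \ref{se4}.

\section{Preliminaries}\label{se2}

We need four standard properties of H\"older spaces; see, for instance,
\cite[Chapters 0 and 1]{Lu}.
\begin{itemize}
\item[(H1)] If $0\le s_0<s_1\le2+\theta$, $0<\xi<1$ and
$s=(1-\xi)s_0+\xi s_1$, then
$\|h\|_s\le C\|h\|_{s_0}^{1-\xi}\|h\|_{s_1}^\xi$, both on $\Ob$ and on
$\partial\Omega$.
\item[(H2)] For $s\in(0,2)\setminus\{1\}$, $\Lambda^s=C^s$ with equivalent
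norms. The space $\Lambda^1$ contains all Lipschitz functions.
\item[(H3)] There is a linear extension operator from $\Ob$ to $\R^n$ that is
bounded in the $C^0$ and $C^2$ norms. There is also a linear extension
operator $E$, bounded from $C^s(\partial\Omega)$ to $C^s$ for all
$s\in[0,2+\theta]$. (In boundary charts, $E$ extends constantly in the last
variable and cuts off.)
\item[(H4)] If $s\in\{\theta,2+\theta\}$ and $0\le q<s$, closed balls of $C^s$
are compact in $C^q$ (Ascoli's theorem).
\end{itemize}
All our integrals converge in $C^0$ or in $C^2$. By (H4), bounds in
$C^\theta$ and $C^{2+\theta}$ pass to uniform limits, so these norms too may
be estimated under the integral sign.

\begin{lemma}\label{smooth}
Let $s\in[\theta,2)$. For $h\in\Lambda^s$ and $\mu\ge1$ there is
$b\in C^{2+\theta}$ such that
\[
\|h-b\|_q\le C\mu^{q-s}\|h\|_{\Lambda^s}\quad(q=0,\theta),\qquad
\|b\|_q\le C\mu^{q-s}\|h\|_{\Lambda^s}\quad(q=2,2+\theta).
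\]
\end{lemma}

\begin{proof}
Extend $h$ by (H3) and convolve with an even mollifier at scale $1/\mu$ to
obtain $b$. The quantity
$\|h-b\|_0+\mu^{-2}\|b\|_2+\mu^{-2-\theta}\|b\|_{2+\theta}$ is a seminorm of
$h$. It is at most $C\|h\|_0$ and, if $h\in C^2$, at most $C\mu^{-2}\|h\|_2$
(use Taylor's formula for the first term). Hence it is at most $CK(1/\mu,h)$,
which settles $q\ne\theta$.

Now let $\|h\|_{\Lambda^s}=1$. We have
$K(\eps,h-b)\le\|h-b\|_0\le C\mu^{-s}$. For $\eps\le1/\mu$ we also have
$K(\eps,h-b)\le K(\eps,h)+\eps^2\|b\|_2\le C\eps^s$. Thus
$K(\eps,h-b)\le C\min\{\eps,1/\mu\}^s\le C\eps^\theta\mu^{\theta-s}$, and
(H2) gives the case $q=\theta$.
\end{proof}

For $a>0$ let $k_a(t)=t^{a-1}/\Gamma(a)$ if $t>0$ and $k_a(t)=0$ if $t\le0$,
and put $J^aw(t)=\int_0^tk_a(t-s)w(s)\,ds$. Then $J^aJ^{a'}=J^{a+a'}$, so
$J^a$ is injective. Laplace transforms are denoted by a hat; thus
$\hat k_a(p)=p^{-a}$.

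\begin{definition}\label{cap}
Let $X$ be a Banach space, $u\in C^{[\alpha]}([0,T];X)$ and
$w\in C([0,T];X)$. We write $\D u=w$ if
$u=\sum_{k<\alpha}t^kD_t^ku(0)+J^\alpha w$.
\end{definition}

This is the definition of \cite{Gu}, where $J^\alpha$ appears as a negative
power of $D_t$. Every function $u_0+tu_1+J^\alpha w$ with $w$ continuous has
Caputo derivative $w$ and initial values $u_0,u_1$; for $\alpha>1$ this
follows from $J^\alpha=J^1J^{\alpha-1}$.

We quote two results from elliptic theory.
\begin{itemize}
\item[(S1)] \emph{The Schauder estimate} \cite[Theorem 7.3]{ADN}. Let $L$ be
a second order operator on $Q=\Omega\times\R$ with complex coefficients in
$C^\theta(\overline Q)$, whose principal symbol satisfies
$|\ell(\cdot,\zeta)|\ge\nu|\zeta|^2$ for real $\zeta$, with $\nu>0$. Suppose
that $L$ is properly elliptic: for linearly independent real $\zeta,\zeta'$,
the polynomial $z\mapsto\ell(\cdot,\zeta+z\zeta')$ has exactly one root in the
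upper half-plane. Then, for $V\in C^{2+\theta}(\overline Q)$,
\[
\|V\|_{C^{2+\theta}(\overline Q)}\le C\big(\|LV\|_{C^\theta(\overline Q)}
+\|V\|_{C^{2+\theta}(\partial Q)}+\|V\|_{C^0(\overline Q)}\big).
\]
The constant depends only on $\Omega$, $\theta$, $\nu$ and a bound for the
norms of the coefficients. (The local form of the estimate gives this one by
translation along $\R$.)
\item[(S2)] For $\mu>0$, the operator $\mu^2-\Delta$ maps $C_0^{2+\theta}$
onto $C^\theta$ \cite[Theorems 6.14 and 6.19]{GT}.
\end{itemize}

\begin{proposition}\label{res}
There are $\phi\in(\frac\pi2,\pi)$ and $r\ge1$ such that
$\lambda^\alpha-A:C_0^{2+\theta}\to C^\theta$ is an isomorphism for all
$\lambda$ in
\[
\Sigma=\{\lambda:|\lambda|\ge r,\ |\Arg\lambda|\le\phi\}.
\]
Its inverse $R(\lambda)$ is holomorphic near $\Sigma$. For $\lambda\in\Sigma$
and each fixed $s\in[\theta,2)$,
\begin{align}
\|R(\lambda)h\|_0&\le C|\lambda|^{-\alpha}\|h\|_\theta,\label{R0}\\
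\|R(\lambda)h\|_2&\le C\big(|\lambda|^{-\alpha s/2}\|h\|_{\Lambda^s}
+\|\gamma h\|_0\big).\label{R2}
\end{align}
\end{proposition}

\begin{proof}
By (A2) and compactness, $|\Arg a(x,\xi)|\le\omega$ for some
$\omega<(1-\frac\alpha2)\pi$. Choose $\phi\in(\frac\pi2,\pi)$ with
$\omega+\alpha\phi<\pi$. For $\tau\in[0,1]$ and $|\psi|\le\alpha\phi$ put
\[
A_\tau=(1-\tau)\Delta+\tau A,\qquad L=A_\tau+e^{i\psi}D_y^2,\qquad(x,y)\in Q.
\]
For $\xi\neq0$ the symbol of $A_\tau$ is nonzero with argument in
$[-\omega,\omega]$, so it cannot cancel that of $e^{i\psi}D_y^2$. Hence $L$ is
elliptic, uniformly in $(\tau,\psi)$ by compactness. It is properly elliptic,
because it is the Laplacian for $\tau=\psi=0$ and the roots cannot cross the
real axis as $(\tau,\psi)$ varies.

For $\mu\ge1$ let $\|v\|_{q,\mu}=\|v\|_q+\mu^q\|v\|_0$. By (H1),
\begin{equation}\label{conv}
\mu^{q-q'}\|v\|_{q'}\le C\|v\|_{q,\mu}\qquad(0\le q'\le q\le2+\theta).
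\end{equation}
Consequently the $C^q$ norm of $V(x,y)=v(x)e^{i\mu y}$ is equivalent to
$\|v\|_{q,\mu}$, uniformly in $\mu$, and likewise on the boundary. Apply (S1)
to $V$. For $\mu\ge\mu_0$, with $\mu_0\ge1$ large, the last term is absorbed
by the left side, and we obtain
\begin{equation}\label{agmon}
\|v\|_{2+\theta,\mu}\le C\big(\|(\mu^2e^{i\psi}-A_\tau)v\|_{\theta,\mu}
+\|\gamma v\|_{2+\theta,\mu}\big),\qquad v\in C^{2+\theta}.
\end{equation}
By (S2) and the method of continuity in $(\tau,\psi)$, all the operators
$\mu^2e^{i\psi}-A_\tau:C_0^{2+\theta}\to C^\theta$ are isomorphisms. Take
$r=\mu_0^{2/\alpha}$, $\tau=1$, $\mu=|\lambda|^{\alpha/2}$ and
$\psi=\alpha\Arg\lambda$. Then $R(\lambda)$ exists, it is holomorphic as the
inverse of a holomorphic family, and \eqref{agmon} gives \eqref{R0}.

To prove \eqref{R2}, take $b$ from Lemma \ref{smooth} and let
$v=R(\lambda)h-\lambda^{-\alpha}b$. Then
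\[
(\lambda^\alpha-A)v=h-b+\lambda^{-\alpha}Ab,\qquad
\gamma v=-\lambda^{-\alpha}\gamma b.
\]
Since $\|\gamma b\|_0\le\|\gamma h\|_0+\|h-b\|_0$, we get from \eqref{conv}
and \eqref{agmon}
\begin{align*}
\mu^\theta\|v\|_2&\le C\big(\|h-b\|_{\theta,\mu}+\mu^{-2}\|b\|_{2+\theta}
+\mu^{\theta-2}\|b\|_2+\mu^\theta\|\gamma h\|_0\big)\\
&\le C\mu^\theta\big(\mu^{-s}\|h\|_{\Lambda^s}+\|\gamma h\|_0\big).
\end{align*}
Together with $\|\lambda^{-\alpha}b\|_2\le C\mu^{-s}\|h\|_{\Lambda^s}$, this
is \eqref{R2}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{se3}

We prove necessity, uniqueness and existence, in this order.

\begin{lemma}\label{emb}
If $u$ satisfies {\rm(B1)--(B2)}, then $u\in C^\beta([0,T];C^2)$. If moreover
$\alpha>1$, then $D_tu(0)\in\Lambda^\sigma$.
\end{lemma}

\begin{proof}
Write $u=u_0+tu_1+J^\alpha w$, with $w$ bounded in $C^\theta$, and let
$\delta_\tau^2u(t)=u(t+2\tau)-2u(t+\tau)+u(t)$. For
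$0\le t<t+2\tau\le T$,
\[
\delta_\tau^2u(t)=\int_0^T(\delta_\tau^2k_\alpha)(t-s)\,w(s)\,ds.
\]
The function $\delta_1^2k_\alpha$ is integrable on $\R$, since it is
$O(t^{\alpha-3})$ at $+\infty$ and $\alpha<2$. By scaling,
$\|\delta_\tau^2k_\alpha\|_{L^1(\R)}=C\tau^\alpha$. Thus
$\|\delta_\tau^2u(t)\|_\theta\le C\tau^\alpha$, and (H1) and (B2) give
\[
\|\delta_\tau^2u(t)\|_2\le C\|\delta_\tau^2u(t)\|_\theta^{\theta/2}
\|\delta_\tau^2u(t)\|_{2+\theta}^{1-\theta/2}\le C\tau^\beta.
\]
We pass to first differences by Marchaud's classical argument. Fix $t\le T/2$
and let $m(\tau)=\tau^{-\beta}\|u(t+\tau)-u(t)\|_2$. For $\tau>T/4$ we have
$m(\tau)\le C$. For $\tau\le T/4$, the identity
\[
2[u(t+\tau)-u(t)]=[u(t+2\tau)-u(t)]-\delta_\tau^2u(t)
\]
gives $m(\tau)\le2^{\beta-1}m(2\tau)+C$. As $\beta<1$, iteration bounds $m$
uniformly in $t$. The same argument for $u(T-\cdot)$ covers the remaining
increments.

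If $\alpha>1$, write $tu_1=[u(t)-u_0]-J^\alpha w(t)$. By the first part and
(H2),
\[
tK(\eps,u_1)\le\eps^2\|u(t)-u_0\|_2+C\eps^\theta\|J^\alpha w(t)\|_\theta
\le C(\eps^2t^\beta+\eps^\theta t^\alpha).
\]
The choice $t=T\eps^{2/\alpha}$ yields $K(\eps,u_1)\le C\eps^\sigma$.
\end{proof}

\begin{lemma}\label{nec}
If \eqref{P} has a solution satisfying {\rm(B1)--(B2)}, then {\rm(I)--(VI)}
hold.
\end{lemma}

\begin{proof}
Condition (I) follows from $f=\D u-Au$, and (II) from (B2) and Lemma
\ref{emb}. Taking traces in $u=u_0+tu_1+J^\alpha\D u$ gives (III), (IV) and
$\D g=\gamma\D u$. Hence $\gamma f-\D g=-\gamma Au$. This gives (V) by Lemma
\ref{emb}, and (VI) at $t=0$.
\end{proof}

\begin{lemma}\label{uni}
Problem \eqref{P} has at most one solution satisfying {\rm(B1)--(B2)}.
\end{lemma}

\begin{proof}
Let $u$ be such a solution with zero data, extended by $0$ for $t>T$. The
function $h=u-J^\alpha Au$ vanishes on $[0,T]$, and
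$\|h(t)\|_\theta\le Ct^\alpha$ for $t>T$. For $\re p\ge r$ we have
$\hat u(p)\in C_0^{2+\theta}$ and $(p^\alpha-A)\hat u(p)=p^\alpha\hat h(p)$.
So \eqref{R0} gives
\[
\|\hat u(p)\|_0\le C\|\hat h(p)\|_\theta\le Ce^{-T\re p}.
\]
The entire $C^0$-valued function
$e^{pT}\hat u(p)=\int_0^Te^{p(T-t)}u(t)\,dt$ is therefore bounded for
$\re p\ge r$. The integral shows that it is also bounded for $\re p\le r$ and
tends to $0$ as $p\to-\infty$. By Liouville's theorem $\hat u=0$, so $u=0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{main}
If $g=0$, $u_0=0$ and {\rm(I)--(VI)} hold, then \eqref{P} has a solution
satisfying {\rm(B1)--(B2)}.
\end{proposition}

\begin{proof}
Put $f(t)=f(T)$ for $t>T$. By hypothesis $f$ is continuous in $C^0$ and, for
$t,s\ge0$,
\begin{gather*}
\|f(t)\|_\theta\le C,\qquad \|\gamma f(t)-\gamma f(s)\|_0\le C|t-s|^\beta,
\qquad \gamma f(0)=0,\\
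u_1\in\Lambda^\sigma,\qquad\gamma u_1=0.
\end{gather*}
Let $\Gamma$ be the boundary of $\Sigma$, oriented from $\infty e^{-i\phi}$
to $\infty e^{i\phi}$. Define
\begin{gather}
F(\lambda,t)=f(t)+\lambda\int_0^te^{\lambda s}f(t-s)\,ds,\notag\\
U(\lambda,t)=R(\lambda)\big[F(\lambda,t)+e^{\lambda t}\lambda^{\alpha-1}u_1\big],
\qquad
u(t)=\frac1{2\pi i}\int_\Gamma U(\lambda,t)\,\frac{d\lambda}\lambda.
\label{sol}
\end{gather}

\emph{Step 1: the integral converges in $C^2$.}
Let $c=|\cos\phi|$. On $\Gamma$ and outside $\Sigma$ we have
$\re\lambda\le2r-c|\lambda|$, and hence
\begin{equation}\label{F}
\|F(\lambda,t)\|_\theta\le Ce^{2rt}\qquad
(\lambda\in\Gamma\text{ or }\lambda\notin\Sigma).
\end{equation}
Writing
$F(\lambda,t)=e^{\lambda t}f(t)+\lambda\int_0^te^{\lambda s}[f(t-s)-f(t)]\,ds$,
we also find, for $\lambda\in\Gamma$,
\[
\|\gamma F(\lambda,t)\|_0\le Ce^{2rt}\Big(t^\beta e^{-c|\lambda|t}
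+|\lambda|\int_0^\infty s^\beta e^{-c|\lambda|s}\,ds\Big)
\le Ce^{2rt}|\lambda|^{-\beta}.
\]
Apply \eqref{R2} to $F$ with $s=\theta$, and to $u_1$ with $s=\sigma$. Since
$\alpha\sigma/2=\beta+\alpha-1$, the result is
\begin{equation}\label{key}
\|U(\lambda,t)\|_2\le Ce^{2rt}|\lambda|^{-\beta}\qquad
(\lambda\in\Gamma,\ t\ge0).
\end{equation}
The function $U$ is continuous with values in $C^2$. Indeed, it is locally
bounded in $C_0^{2+\theta}$, so (H4) applies, and each of its cluster values
at $(\lambda,t)$ solves the Dirichlet problem that defines $U(\lambda,t)$.
It follows that $u\in C([0,\infty);C^2)$, $\gamma u=0$ and
$\|u(t)\|_2\le Ce^{2rt}$.

\medskip
\emph{Step 2: $u$ solves the problem.}
Fix $p>2r$ and take Laplace transforms in $t$. For $\lambda\in\Gamma$ we have
$\hat U(\lambda,p)\in C_0^{2+\theta}$, by \eqref{F}, and
\[
(\lambda^\alpha-A)\hat U(\lambda,p)
=\frac{p\hat f(p)+\lambda^{\alpha-1}u_1}{p-\lambda}.
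\]
By \eqref{key} we may use Fubini's theorem, and so
\[
\hat u(p)=\frac1{2\pi i}\int_\Gamma
\frac{R(\lambda)[p\hat f(p)+\lambda^{\alpha-1}u_1]}{\lambda(p-\lambda)}\,d\lambda
=R(p)\big[\hat f(p)+p^{\alpha-2}u_1\big].
\]
For the second equality, close the contour inside $\Sigma$. There the
integrand is $O(|\lambda|^{-2})$ in $C^0$ by \eqref{R0}, and its only pole is
$p$. Thus $\hat u=p^{-2}u_1+p^{-\alpha}(A\hat u+\hat f)$, that is,
\[
u=tu_1+J^\alpha(Au+f).
\]
Hence $\D u=Au+f$, and $u$ has the required initial values.

\medskip
\emph{Step 3: $u$ is bounded in $C^{2+\theta}$.}
For $M\ge r$ let $\Gamma_M=\Gamma\cap\{|\lambda|\le M\}$. Let
$u^M(t)\in C_0^{2+\theta}$ be given by \eqref{sol} with $\Gamma_M$ in place of
$\Gamma$. Fix $t\in[0,T]$ and $\eps\in(0,1]$, and put
$N=\min\{M,r\eps^{-2/\alpha}\}$. The constants below do not depend on $M$, $t$
or $\eps$. On $\Gamma_N$ we use the identity
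$AU=\lambda^\alpha U-F-e^{\lambda t}\lambda^{\alpha-1}u_1$ and obtain
\begin{align*}
2\pi i\,Au^M(t)
&=\int_{\Gamma_M\setminus\Gamma_N}AU\,\frac{d\lambda}\lambda
+\int_{\Gamma_N}\lambda^\alpha U\,\frac{d\lambda}\lambda
-\int_{\Gamma_N}F\,\frac{d\lambda}\lambda
-u_1\int_{\Gamma_N}e^{\lambda t}\lambda^{\alpha-2}\,d\lambda\\
&=:I_1+I_2-I_3-I_4.
\end{align*}
If $N=M$, then $I_1=0$. Otherwise \eqref{key} gives
\[
K(\eps,I_1)\le\|I_1\|_0\le CN^{-\beta}\le C\eps^\theta.
\]
Since $\beta<\alpha$, the same estimate \eqref{key} gives
\[
K(\eps,I_2)\le\eps^2\|I_2\|_2\le C\eps^2N^{\alpha-\beta}\le C\eps^\theta.
\]
The function $F(\cdot,t)$ is entire and $F(0,t)=f(t)$. Closing $\Gamma_N$ to
the left by an arc of radius $N$, we get
\[
I_3=2\pi i\,f(t)-i\int_\phi^{2\pi-\phi}F(Ne^{i\psi},t)\,d\psi.
\]
So $\|I_3\|_\theta\le C$ by \eqref{F}, and $K(\eps,I_3)\le C\eps^\theta$.
The last term occurs only if $\alpha>1$, and then
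\[
K(\eps,I_4)\le CN^{\alpha-1}K(\eps,u_1)\le CN^{\alpha-1}\eps^\sigma
\le C\eps^\theta.
\]
By (H2), these four bounds show that $\|Au^M(t)\|_\theta\le C$. Also
$\|u^M(t)\|_2\le C$ by \eqref{key}. Therefore
\[
u^M(t)=R(r)\big[r^\alpha u^M(t)-Au^M(t)\big]
\]
is bounded in $C^{2+\theta}$, uniformly in $M$ and $t$. Letting $M\to\infty$
and using (H4), we obtain (B2). Then (B1) follows from $\D u=Au+f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{nec} and \ref{uni}, only existence remains. Assume (I)--(VI),
take $E$ from (H3), and set
\[
v(t)=u_0+E[g(t)-g(0)].
\]
Since $E$ commutes with $J^\alpha$, conditions (II)--(IV) show that $v$
satisfies (B1)--(B2), with $\gamma v=g$ and $v(0)=u_0$. By Lemma \ref{nec},
the data of $v$ satisfy (I)--(VI). These conditions are linear in
$(f,g,u_0,u_1)$, so they also hold for the difference
\[
\big(f-\D v+Av,\ 0,\ 0,\ u_1-D_tv(0)\big).
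\]
Proposition \ref{main} gives a solution with these data. Adding $v$ to it
gives the required solution of \eqref{P}.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{se4}

By Lemma \ref{emb}, (B1)--(B2) already imply
$Au\in C^{\beta,\theta}([0,T]\times\Ob)$. Since $\D u=Au+f$, a solution of
\eqref{P} satisfies (D1)--(D2) if and only if it satisfies (B1)--(B2) and
$f\in C^{\beta,\theta}([0,T]\times\Ob)$. For such $f$, condition (I) holds
and, given (III), condition (V) is equivalent to the second condition in
\eqref{data2}. Theorem \ref{th2} therefore follows from Theorem \ref{th1}.
\hfill$\square$

\begin{remark}\label{zyg}
The value $\sigma=1$ is allowed by (A1)--(A4); take for example $A=\Delta$,
$\alpha=4/3$ and $\theta=1/2$. Whenever $\sigma=1$, choose a closed ball in
$\Omega$, with centre $x_0$ and radius $d>0$, and let
\[
f=0,\qquad g=0,\qquad u_0=0,\qquad u_1(x)=\max\{0,\,d-|x-x_0|\}.
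\]
Then $u_1$ is Lipschitz, so $u_1\in\Lambda^1$, and $\gamma u_1=0$. By Theorem
\ref{th2}, problem \eqref{P} has a solution satisfying (D1)--(D2), and hence
(B1)--(B2), although $u_1\notin C^1$. Thus $\Lambda^1$ cannot be replaced by
$C^1$ in the necessity part of either theorem.
\end{remark}

\end{document}
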